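\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sw}{\mathsf w}
\newcommand{\scS}{\mathscr S}
\newcommand{\scV}{\mathscr V}
\newcommand{\Cst}{C_\star}
\newcommand{\one}{\mathbf 1}
\renewcommand{\restriction}{\mathord{\upharpoonright}}

\title[Boundary polymers by site deletion]{Boundary polymers by site deletion:\\ a short proof for many-body tilts with radius decay}
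\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nearest-neighbor Gibbs measures in $\Z^2$, reweighted by many-body interactions on balls whose strength is exponentially small in the radius. Laslier and Lubetzky recently represented the resulting partition function through spin-decorated polymers, with local weights that are exponentially small in the size of the polymer. We give a short, self-contained proof of their theorem. Balls are grouped according to whether their boundaries intersect. When one boundary site is deleted from the region, the tilted model and the polymer gas then obey the same recursion, and induction on the number of sites finishes the argument. It requires neither a boundary-connectivity theorem nor a decomposition into nested contours, and it applies to every finite region.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

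Let $\scS$ be a finite set of spins, let $\Lambda\subset\Z^2$ be finite, and let $\mu_\Lambda$ be a nearest-neighbor Gibbs measure on $\scS^\Lambda$, with expectation $\E$. Its potentials and boundary condition are arbitrary, and hard constraints are allowed (see \S\ref{subsec:setup}). By a \emph{ball} we always mean a set $B=B(x,r)=\{y\in\Z^2:\|y-x\|_\infty\leq r\}$, with $r\geq0$ an integer, that is contained in $\Lambda$. Each ball carries a real function $g_B$ of the spins in $B$, and the family $\fg=(g_B)$ is assumed to satisfy
\begin{equation}\label{eq:decay}
\|g_{B(x,r)}\|_\infty\leq e^{-\Cst(r+1)}\,.
\end{equation}
The tilt in a region $V\subset\Lambda$ and the tilted partition function are
\begin{equation}\label{eq:tilt}
\cH_V^\fg:=\sum_{B\subset V}g_B\,,\qquad Z_\Lambda^\fg:=\E\big[e^{\cH_\Lambda^\fg}\big]\,.
\end{equation}

To expand $\log Z_\Lambda^\fg$ in clusters (see \cite{GK71,KP86} and \cite[\S5]{FV18}), one looks for polymers whose weights are exponentially small in their number of sites. The bound \eqref{eq:decay} does not provide this for unions of balls, since a ball has order $r^2$ sites. Its \emph{frame}
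\[
\partial B(x,r):=\{y\in\Z^2:\|y-x\|_\infty=r\}\,,
\]
however, has at most $8r+1$ sites, which suggests averaging over the spins that the frame encloses. The difficulty is that other balls depend on those spins too.

Laslier and Lubetzky \cite[Thm.~1]{LL26} overcame this with no mixing assumption on $\mu_\Lambda$. Our purpose is to give a simpler proof of their theorem, in the form below. Connectivity refers to the nearest-neighbor graph, and $*$-connectivity to the graph joining sites at $\ell_\infty$ distance $1$. As in \cite{LL26}, a finite set is \emph{simply connected} when its complement is $*$-connected. For $\gamma\subset\Lambda$, let $\widehat\gamma$ be the union of $\gamma$ and all the balls whose frames lie in $\gamma$.

\begin{maintheorem}\label{thm:main}
Let $\mu_\Lambda$ be a nearest-neighbor Gibbs measure on a finite $\Lambda\subset\Z^2$, and suppose that \eqref{eq:decay} holds with $\Cst\geq5$. Let $\Gamma$ consist of the nonempty connected subsets of $\Lambda$, write $\gamma_1\perp\gamma_2$ when $\gamma_1\cap\gamma_2=\emptyset$, and put $\cP:=\{(\gamma,\eta):\gamma\in\Gamma,\ \eta\in\scS^\gamma\}$. There are weights $\sw:\cP\to\R$ such that
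\begin{equation}\label{eq:rep}
Z_\Lambda^\fg=\sum_{\cF}\E\bigg[\prod_{(\gamma,\eta)\in\cF}\sw(\gamma,\eta)\,\one_{\{\sigma\restriction_\gamma=\eta\}}\bigg]\,,
\end{equation}
with $\cF$ ranging over the (possibly empty) subsets of $\cP$ whose supports $\gamma$ are pairwise disjoint, and
\begin{equation}\label{eq:bound}
|\sw(\gamma,\eta)|\leq e^{-\Cst|\gamma|/10}\qquad\mbox{for all $(\gamma,\eta)\in\cP$}\,.
\end{equation}
These weights have two further properties.
\begin{enumerate}[(a)]
\item\label{it:local} The function $\sw(\gamma,\cdot)$ is determined by the $g_B$ with $B\subset\widehat\gamma$ and by the potentials on the sites and edges inside $\widehat\gamma$.
\item\label{it:uniform} With the same weights, \eqref{eq:rep} holds in every simply connected $V\subset\Lambda$ and under every admissible boundary condition, the sum being restricted to supports in $V$.
\end{enumerate}
\end{maintheorem}

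This contains \cite[Thm.~1]{LL26}, which asserts, for simply connected $\Lambda$ and large $\Cst$, that \eqref{eq:rep} and \eqref{eq:bound} hold for some family of connected sets and some symmetric relation under which compatible sets are disjoint and incompatible sets are within distance $1$. Properties \ref{it:local} and \ref{it:uniform} are not in that statement, but their counterparts are established in \cite[\S2.3]{LL26}. We include them because they give the representation its content (see Remark~\ref{rem:local}).

The polymers in \cite{LL26} are outer boundaries of connected unions of balls. Their connectedness is deduced from a lemma of Hammond \cite{Hammond06}, a variant of one by Kesten \cite{Kesten86}. A second geometric argument shows that two disjoint boundaries are nested or have disjoint hulls. The resummation then goes through three bijections: one removes the outermost boundaries, one reassembles nested families from antichains, and one separates the balls that touch a boundary from the rest.

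We instead link two balls when their \emph{frames} intersect, and keep the whole union of the linked frames as the polymer. This set is connected by construction, and its size is at most the total size of its frames. We then extract just one polymer, the one passing through a chosen boundary site $v$ of the region $V$. No ball in $V$ can surround $v$, so once this polymer $\gamma$ is removed, what is left is the original model in $V\setminus\gamma$. The induction hypothesis handles the inside and the outside of $\gamma$ together, and nesting never has to be discussed.

The individual ingredients have a long history. The site-deletion recursion for a gas of disjoint sets, \eqref{eq:Xi-rec} below, goes back to Gruber and Kunz \cite{GK71}. Weights that are ratios of interior partition functions come from Pirogov--Sinai theory \cite{Zahradnik84}. We take from \cite{LL26} both the use of such a ratio for a general Markov base measure and the method of bounding it in Step~4. A precursor of that work, for dimers, is \cite[Prop.~8.11]{LL24}.

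Much earlier, Jiang and Mazel \cite{JM96} obtained a convergent polymer expansion under diameter decay for planar spin systems arising from coupled map lattices, also by exploiting that perimeter and diameter are comparable. As we recall it, their contours are already built from squares connected through their boundaries. We have not checked this against their text, and we claim no novelty for that linking rule. Our contribution is its combination with deletion at a boundary site, which reduces the resummation to the computation \eqref{eq:chain}. For a completely analytic base measure, Bricmont and Kupiainen \cite{BK96} proved uniqueness and exponential mixing under diameter decay in every dimension. Dobrushin and Martirosyan \cite{DM88} showed that analyticity can fail without exponential decay in the volume.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Setup}\label{subsec:setup}
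We regard configurations as elements of $\scS^{\Z^2}$, so that they include their boundary condition. Fix potentials $\scV_x:\scS\to\R\cup\{+\infty\}$ for the sites of $\Lambda$ and $\scV_{x,y}:\scS^2\to\R\cup\{+\infty\}$ for the nearest-neighbor edges that touch $\Lambda$. For $V\subset\Lambda$, a configuration $\tau$ and a real function $F$ of the configuration, set
\[
\cH_V(\sigma):=\sum_{xy\,:\,\{x,y\}\cap V\neq\emptyset}\scV_{x,y}(\sigma_x,\sigma_y)+\sum_{x\in V}\scV_x(\sigma_x)\,,\qquad
\langle F\rangle_V^\tau:=\sum_{\sigma\,:\,\sigma=\tau\text{ off }V}F(\sigma)\,e^{-\cH_V(\sigma)}\,.
\]
The boundary condition $\tau$ is \emph{admissible} for $V$ if $\langle1\rangle_V^\tau>0$, and the Gibbs measure then has expectation $\E_V^\tau[F]:=\langle F\rangle_V^\tau/\langle1\rangle_V^\tau$. In Theorem~\ref{thm:main}, $\E=\E_\Lambda^\tau$ for some admissible $\tau$. We write
\[
F\equiv_V G\qquad\mbox{if}\qquad\langle F\rangle_V^\tau=\langle G\rangle_V^\tau\quad\mbox{for every $\tau$}\,.
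\]
This is an equivalence relation, and it is preserved by sums.

\begin{lemma}[Domain Markov property]\label{lem:markov}
Let $U\subset V\subset\Lambda$. If $F\equiv_U G$ and the function $K$ does not depend on the spins in $U$, then $KF\equiv_V KG$.
\end{lemma}
\begin{proof}
Write $e^{-\cH_V}=R\,e^{-\cH_U}$, where $R$ collects the sites and edges that do not touch $U$. In $\langle K(F-G)\rangle_V^\tau$, sum first over the spins in $U$. The factor $KR$ is constant in this sum, and the sum of $(F-G)e^{-\cH_U}$ is zero by hypothesis.
\end{proof}

\subsection{Geometry of frames}\label{subsec:geometry}
Balls and frames are nonempty and connected, and all neighbors of a site of $B\setminus\partial B$ lie in $B$. For $V\subset\Lambda$, let $\cB(V)$ be the set of balls with $\partial B\subset V$. Call $V$ \emph{solid} if all these balls are contained in $V$. The region $\Lambda$ is solid by our convention on balls.

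\begin{lemma}\label{lem:solid}
Let $V\subset\Lambda$.
\begin{enumerate}[(i)]
\item\label{it:simply} If $V$ is simply connected, then it is solid.
\item\label{it:delete} If $V$ is solid, $v\in V$ has a neighbor $u\notin V$, and $v\in\gamma\in\Gamma$, then $V\setminus\gamma$ is solid.
\end{enumerate}
\end{lemma}
\begin{proof}
One step of a $*$-path changes the $\ell_\infty$ distance to the center of a ball $B$ by at most~$1$. Hence a $*$-connected set that avoids $\partial B$ and has a site outside $B$ is disjoint from $B$. For \ref{it:simply}, take $B\in\cB(V)$ and apply this to $\Z^2\setminus V$. For \ref{it:delete}, take $B\in\cB(V\setminus\gamma)$, note that $B\subset V$ as $V$ is solid, and apply it to $\gamma\cup\{u\}$.
\end{proof}

\subsection{The weights and the induction}\label{subsec:induction}
Put $f_B:=e^{g_B}-1$, and $f_I:=\prod_{B\in I}f_B$ for a set $I$ of balls. If $V$ is solid, then $\cB(V)$ is exactly the set of balls contained in $V$, so
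\begin{equation}\label{eq:mayer}
e^{\cH_V^\fg}=\prod_{B\in\cB(V)}(1+f_B)=\sum_{I\subset\cB(V)}f_I\,.
\end{equation}

\begin{definition}[Webs]
Two balls are \emph{linked} if their frames intersect. A \emph{web} is a nonempty set of balls that is connected under this relation. Its \emph{support} is the union of its frames, which is an element of $\Gamma$ (see Figure~\ref{fig:web}). For $\gamma\in\Gamma$, let
\[
\Phi_\gamma:=\sum_{\text{webs $J$ with support $\gamma$}}f_J\,.
\]
\end{definition}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.3]
\fill[green!15] (0,0) rectangle (8,8);
\fill[green!15] (6,4) rectangle (12,10);
\fill[green!15] (11,1) rectangle (15,5);
\draw[gray!35,very thin] (-2,-1) grid (15,12);
\draw[blue,very thick] (0,0) rectangle (8,8);
\draw[blue,very thick] (6,4) rectangle (12,10);
\draw[blue,very thick] (11,1) rectangle (15,5);
\draw[thick,dashed] (2,2) rectangle (4,4);
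\draw[thick,dashed] (1,9) rectangle (3,11);
\fill (15,3) circle[radius=0.3];
\node[right] at (15.1,3) {$v$};
\end{tikzpicture}
\caption{A web of three balls whose support $\gamma$ (blue) passes through a boundary site $v$ of $V$. The spins in $D=\widehat\gamma\setminus\gamma$ (green) are averaged out. A ball in $V\setminus\gamma$ (dashed) either lies in $D$ or misses it.}
\label{fig:web}
\end{figure}

Fix $\gamma\in\Gamma$ and let $D:=\widehat\gamma\setminus\gamma$. Each site of $D$ belongs to $B\setminus\partial B$ for some $B\in\cB(\gamma)$, whence
\begin{equation}\label{eq:shield}
\mbox{every neighbor of a site of $D$ lies in $D\cup\gamma$}\,.
\end{equation}
Thus $\cH_D$, like $\cH_D^\fg$ and $\Phi_\gamma$, involves only the spins in $D\cup\gamma$. It follows that
\begin{equation}\label{eq:w-def}
\sw_\gamma(\tau):=\frac{\big\langle\Phi_\gamma\,e^{\cH_D^\fg}\big\rangle_D^\tau}{\big\langle e^{\cH_D^\fg}\big\rangle_D^\tau}
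\end{equation}
depends only on $\tau\restriction_\gamma$. (If the denominator vanishes, then every factor $e^{-\cH_D}$ in it does, so the numerator vanishes too, and we set $\sw_\gamma(\tau):=0$.) Define $\sw(\gamma,\eta)$ as the value of $\sw_\gamma(\tau)$ when $\tau\restriction_\gamma=\eta$. Property \ref{it:local} is immediate from \eqref{eq:shield} and \eqref{eq:w-def}.

Let $\Xi_V:=\sum_{\{\gamma_i\}}\prod_i\sw_{\gamma_i}$, summing over all families of pairwise disjoint sets $\gamma_i\in\Gamma$ contained in~$V$. We will show that
\begin{equation}\label{eq:goal}
e^{\cH_V^\fg}\equiv_V\Xi_V\qquad\mbox{for every solid $V\subset\Lambda$}\,.
\end{equation}
Since $\sw_\gamma(\sigma)=\sum_\eta\sw(\gamma,\eta)\one_{\{\sigma\restriction_\gamma=\eta\}}$, dividing by $\langle1\rangle_V^\tau$ then gives \eqref{eq:rep} for $V=\Lambda$, and gives \ref{it:uniform} by Lemma~\ref{lem:solid}\ref{it:simply}.

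In Steps 1--3, $V$ is a nonempty solid set, $v\in V$ is a site with a neighbor outside $V$ (say, a rightmost one), and $\sum_\gamma$ runs over the sets $\gamma\in\Gamma$ with $v\in\gamma\subset V$. By Lemma~\ref{lem:solid}\ref{it:delete}, all the sets $V\setminus\gamma$ are solid, and $V\setminus\{v\}$ is one of them.

\medskip\noindent\textbf{Step 1.} \emph{(Deleting a site.)}
In a family of disjoint sets, at most one contains $v$. Therefore
\begin{equation}\label{eq:Xi-rec}
\Xi_V=\Xi_{V\setminus\{v\}}+\sum_\gamma\sw_\gamma\,\Xi_{V\setminus\gamma}\,.
\end{equation}
Sort the sets $I$ in \eqref{eq:mayer} in the same way. Those in which no frame contains $v$ are the subsets of $\cB(V\setminus\{v\})$. In any other $I$, the balls whose frames contain $v$ are pairwise linked, so they lie in one linked component $J$ of $I$. A given web $J$, with support $v\in\gamma\subset V$, is this component exactly when $J\subset I$ and no frame of $I\setminus J$ meets $\gamma$. That is, $I$ is the disjoint union of $J$ and an arbitrary subset of $\cB(V\setminus\gamma)$. Applying \eqref{eq:mayer} in $V\setminus\{v\}$ and in each $V\setminus\gamma$, we get the pointwise identity
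\begin{equation}\label{eq:H-rec}
e^{\cH_V^\fg}=e^{\cH_{V\setminus\{v\}}^\fg}+\sum_\gamma\Phi_\gamma\,e^{\cH_{V\setminus\gamma}^\fg}\,.
\end{equation}

\medskip\noindent\textbf{Step 2.} \emph{(Averaging the enclosed spins.)}
Fix $\gamma$ in this sum. As $\sw_\gamma$ does not depend on the spins in $D=\widehat\gamma\setminus\gamma$, the definition \eqref{eq:w-def} says that $\Phi_\gamma\,e^{\cH_D^\fg}\equiv_D\sw_\gamma\,e^{\cH_D^\fg}$. Since $V$ is solid, $D\subset V\setminus\gamma$. A ball contained in $V\setminus\gamma$ is connected and avoids $\gamma$, so by \eqref{eq:shield} it either lies in $D$ or is disjoint from~$D$. Hence $K:=\exp(\cH_{V\setminus\gamma}^\fg-\cH_D^\fg)$ does not depend on the spins in $D$, and Lemma~\ref{lem:markov} yields
\begin{equation}\label{eq:swap}
\Phi_\gamma\,e^{\cH_{V\setminus\gamma}^\fg}\equiv_V\sw_\gamma\,e^{\cH_{V\setminus\gamma}^\fg}\,.
\end{equation}

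\medskip\noindent\textbf{Step 3.} \emph{(Induction.)}
For the empty set, both sides of \eqref{eq:goal} are $1$. If \eqref{eq:goal} holds for all solid sets smaller than $V$, then
\begin{equation}\label{eq:chain}
e^{\cH_V^\fg}\;\equiv_V\;e^{\cH_{V\setminus\{v\}}^\fg}+\sum_\gamma\sw_\gamma\,e^{\cH_{V\setminus\gamma}^\fg}\;\equiv_V\;\Xi_{V\setminus\{v\}}+\sum_\gamma\sw_\gamma\,\Xi_{V\setminus\gamma}\;=\;\Xi_V\,.
\end{equation}
The first relation combines \eqref{eq:H-rec} and \eqref{eq:swap}. The second is the induction hypothesis together with Lemma~\ref{lem:markov}, used with $(U,K)=(V\setminus\{v\},1)$ and with $(U,K)=(V\setminus\gamma,\sw_\gamma)$. The third is \eqref{eq:Xi-rec}. This proves \eqref{eq:goal}.

\medskip\noindent\textbf{Step 4.} \emph{(Size of the weights.)}
Let $\gamma\in\Gamma$. By \eqref{eq:w-def}, $\sw(\gamma,\eta)$ is either zero or a weighted average of values of $\Phi_\gamma$. A web $J$ with support $\gamma$ is a subset of $\cB(\gamma)$ and has $|\gamma|\leq\sum_{B\in J}|\partial B|$. So, for every $\lambda\geq0$,
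\begin{equation}\label{eq:lambda}
e^{\lambda|\gamma|}\,|\sw(\gamma,\eta)|\leq\sum_{J\subset\cB(\gamma)}\ \prod_{B\in J}e^{\lambda|\partial B|}\|f_B\|_\infty\leq\exp\bigg(\sum_{B\in\cB(\gamma)}e^{\lambda|\partial B|}\|f_B\|_\infty\bigg)\,.
\end{equation}
A ball of radius $r$ has $|\partial B|\leq8r+1$, and $\|f_B\|_\infty\leq2e^{-\Cst(r+1)}$ because $|e^t-1|\leq2|t|$ for $|t|\leq1$. It is determined by its lower left corner, which lies on its frame, so $\cB(\gamma)$ contains at most $|\gamma|$ balls of each radius. For $\lambda=\Cst/9$, the last sum in \eqref{eq:lambda} is thus at most
\[
|\gamma|\sum_{r\geq0}2e^{-\Cst(r+8)/9}=\frac{2e^{-8\Cst/9}}{1-e^{-\Cst/9}}\,|\gamma|\leq\frac{|\gamma|}{18}\leq\frac{\Cst}{90}\,|\gamma|\,.
\]
Here we used that the first fraction decreases in $\Cst$ and equals $0.0551\ldots<\frac1{18}$ at $\Cst=5$. As $\frac19-\frac1{90}=\frac1{10}$, we obtain \eqref{eq:bound}, and Theorem~\ref{thm:main} is proved.\qed

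\section{The weights: remarks and extensions}\label{sec:remarks}

\begin{remark}[The role of locality]\label{rem:local}
Without \ref{it:local} and \ref{it:uniform}, the requirements \eqref{eq:rep} and \eqref{eq:bound} have an uninformative solution. Give each single-site polymer the weight $z:=(Z_\Lambda^\fg)^{1/|\Lambda|}-1$, and all others the weight $0$. The right-hand side of \eqref{eq:rep} is then $(1+z)^{|\Lambda|}=Z_\Lambda^\fg$, while \eqref{eq:decay} gives $|\log Z_\Lambda^\fg|\leq|\Lambda|/(e^{\Cst}-1)$ and hence $|z|\leq2/(e^{\Cst}-1)\leq e^{-\Cst/10}$. These weights are of no use for comparing different regions or boundary conditions, which is what infinite-volume limits and correlation bounds require.
\end{remark}

\begin{remark}[Properties used in applications]
The construction in \cite{LL26} has further features, several of which enter the applications there. Although our polymers are different, they share these features.
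\begin{enumerate}[(i)]
\item The family $\Gamma$ contains all singletons, and neither $\Gamma$ nor $\perp$ depends on $\mu_\Lambda$ or $\fg$.
\item The set $\widehat\gamma$ lies in the smallest rectangle containing $\gamma$, since a ball and its frame span the same rectangle.
\item If a simply connected $\Lambda$ is enlarged to $\Lambda'$, keeping the existing potentials and functions $g_B$, then the weights of polymers in $\Lambda$ do not change. Indeed, $\cB(\gamma)$ is the same in both regions, by Lemma~\ref{lem:solid}\ref{it:simply} applied in $\Lambda'$.
\item If all the $g_B$ are nonnegative, then so are the $\Phi_\gamma$, and hence the weights.
\item By \eqref{eq:w-def}, a permutation of $\scS$ that preserves the potentials and the $g_B$, such as a global spin flip, also preserves the weights.
\end{enumerate}
\end{remark}

\begin{remark}[Higher dimensions]
The dimension entered only through the estimate $|\partial B|\leq8r+1$, so \eqref{eq:goal} and \eqref{eq:lambda} hold with the same proofs in $\Z^d$ for every $d\geq2$. Suppose that $\|g_B\|_\infty\leq e^{-C|\partial B|}$ with $C\geq2$, and take $\lambda=C-1$. A frame has one site if $r=0$ and at least $8r$ sites otherwise, so the last sum in \eqref{eq:lambda} is at most $2(e^{-1}+\sum_{r\geq1}e^{-8r})|\gamma|\leq|\gamma|$. Thus \eqref{eq:rep}, \ref{it:local} and \ref{it:uniform} hold with $|\sw(\gamma,\eta)|\leq e^{-(C-2)|\gamma|}$. For $d\geq3$ this hypothesis is decay in the surface area, which is stronger than decay in the radius.
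\end{remark}

\end{document}
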